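\documentclass[prd,onecolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\title{Non-Relativistic Fermion-Fermion Potential in Higher Derivative Gravity\\ to All Orders in Newton's Constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
One-graviton exchange in $R+R^2+$Weyl$^2$ gravity gives a potential that is finite at zero distance. The curvature diverges at each particle, however, so it is not evident that this potential survives the self-interaction of gravity. We show that it does. For two fermions that are light on the scale set by the massive modes, we construct exact static solutions at every separation and extract a gauge-invariant, spin-independent classical potential. Its series in $G$ needs no regularization and converges uniformly in the distance and the mass ratio. We compute the $G^2$ term at all distances. We also prove that the potential tends to Newton's law for the ADM masses, and that the force at contact receives no correction at any order. Finally, we obtain the point particle as a limit of exact fluid stars of unbounded compactness.
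\end{abstract}

\maketitle

\section{Introduction}

Terms quadratic in the curvature make gravity renormalizable \cite{Stelle77} and soften it at short distances \cite{Stelle78}. With signature $(-,+,+,+)$ and no cosmological constant, the action is
\begin{equation}\label{action}
S=\frac{1}{16\pi G}\int d^4x\sqrt{-g}\left(R+\frac{R^2}{6\alpha^2}-\frac{C_{\mu\nu\rho\sigma}C^{\mu\nu\rho\sigma}}{2\beta^2}\right).
\end{equation}
It describes the graviton, a scalar of mass $\alpha$ and a spin-two ghost of mass $\beta$. We assume $0<\alpha,\beta<\infty$.

Ganjali, Amirkhani and ShamlouMehr \cite{GAS} studied one-graviton exchange between two fermions in this theory. In the non-relativistic limit, this exchange gives Stelle's potential \cite{Stelle78}, $Gm_1m_2U_1(r)$, where
\begin{equation}\label{U1}
U_1=\frac{P-4Q}{3},\qquad P=\frac{1-e^{-\alpha r}}{r},\qquad Q=\frac{1-e^{-\beta r}}{r}.
\end{equation}

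Later work has extended this result at low orders. The spin- and velocity-dependent terms of order $G$ were found in \cite{deBrito}. A post-Newtonian many-body Lagrangian was built from the linearized metric in \cite{Tedesco}, for the regime where the Yukawa terms are small; see also \cite{vanManen}. Zhu and Li \cite{ZhuLi} computed the second-order field of one point mass, dropping the self-energy terms supported on the source. Much more is known in Einstein gravity, where the dimensionally regularized static potential has been obtained through $G^{12}$, and to all orders in $G$ at low orders in the mass ratio \cite{LiuYuan,Monteiro,2SF}.

Whether (\ref{U1}) approximates a nonlinear solution is a separate question. Salvio and Veerm\"ae \cite{SV} argued that light extended bodies are described by the linearized theory. They excluded point sources, because the curvature singularity prevents one from trusting perturbation theory. The nonlinear analysis of L\"u, Perkins, Pope and Stelle \cite{LPPS} found three families of Frobenius solutions at the origin. None of them combines a finite, nonzero $g_{tt}$ with divergent curvature, as the linearized field of a point mass does.

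Our aim is to settle this question and to extend (\ref{U1}) to all orders in $G$. In section II we define the static potential $V(\ell)$ as a function of an invariant distance $\ell$. Put $M=m_1+m_2$ and $\mu=\max(\alpha,\beta)$. We prove that there are constants $\varepsilon,C>0$, depending only on $\alpha/\beta$, such that the following holds for all $m_1,m_2>0$ with $GM\mu<\varepsilon$.
\begin{itemize}
\item \textbf{Convergence.} For every $\ell>0$ there is an exact static two-body solution, with a continuous metric and no horizon. Its potential is $V=\sum_{n\geq1}V_n$, where $V_n\propto G^n$ and
\begin{equation}\label{main}
|V_n(\ell)|\leq C\,\frac{Gm_1m_2\,\mu}{1+\mu\ell}\left(\frac{GM\mu}{\varepsilon}\right)^{n-1}.
\end{equation}
\item \textbf{First two orders.} $V_1=Gm_1m_2U_1(\ell)$ and $V_2=G^2m_1m_2M\,U_2(\ell)$, with $U_2$ given in (\ref{U2}).
\item \textbf{Exact limits.} Let $E(m)$ be the ADM mass of one particle of bare mass $m$. It is finite, and to all orders in $G$
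\begin{gather}
\lim_{\ell\to\infty}\ell\,V(\ell)=-G\,E(m_1)E(m_2),\label{far}\\
V(0^+)=E(M)-E(m_1)-E(m_2),\qquad V'(0^+)=\frac{Gm_1m_2}{6}\,(4\beta^2-\alpha^2).\label{near}
\end{gather}
\end{itemize}

Several tools are borrowed. We use the variables of Kol and Smolkin \cite{KS} and, as in \cite{LiuYuan}, the stationary value of the energy. The bodies are held apart by a strut \cite{BW}, and $\ell$ is its thermodynamic length \cite{KZ}. Solving gauge-fixed equations first and recovering the gauge condition from equilibrium is the strategy used for elastic bodies in \cite{ABS}. Complex dilations go back to \cite{AC}.

Section II sets up the vertices and the propagator. Section III proves the statements above, section IV treats fluid stars, and section V discusses the scope of the results.

\section{Static Fermion-Graviton Vertices}

We write a general static metric as
\begin{equation}
ds^2=-N^2dt^2+N^{-2}\gamma_{ij}dx^idx^j,\qquad N=e^{\phi},\qquad \gamma_{ij}=\delta_{ij}+k_{ij},\qquad h=(\phi,k).
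\end{equation}
At leading order in $1/m$, the phase $\Theta$ of a minimally coupled Dirac field obeys $g^{\mu\nu}\partial_\mu\Theta\,\partial_\nu\Theta=-m^2$. A fermion at rest therefore has energy $mN$, and its vertex with $n$ static gravitons is $m\phi^n/n!$. The term $n=1$ produces (\ref{U1}). We keep all $n$ and all graviton self-couplings, and we omit spin, velocities and quantum loops. This defines the classical static problem, and no further approximation is made.

Place the particles at $x_1=0$ and $x_2=re_z$. They are kept at rest by a straight strut under compression $F$, that is, a Nambu-Goto string of tension $-F$. Its energy is $-F\ell$, where $\ell$ is the area of its world sheet per unit time, or equivalently its length in the metric $\gamma$. Both $F$ and $\ell$ are independent of the coordinates. So is the potential
\begin{equation}\label{Vdef}
V(\ell)=-\int_\ell^\infty F(\ell')\,d\ell'.
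\end{equation}

With $f=Fr$, minus the action per unit time is $I_g+\Sigma$, where
\begin{align}
\Sigma[h]&=m_1e^{\phi(x_1)}+m_2e^{\phi(x_2)}-f\int_0^1\sqrt{\gamma_{zz}(sx_2)}\,ds,\label{source}\\
I_g[h]&=\frac{1}{16\pi G}\int d^3x\sqrt\gamma\left[\gamma^{ij}\left(2\partial_i\phi\,\partial_j\phi+\Gamma^k_{ij}\Gamma^l_{kl}-\Gamma^k_{il}\Gamma^l_{jk}\right)
+N^{-2}\left(\frac{C_{\mu\nu\rho\sigma}C^{\mu\nu\rho\sigma}}{2\beta^2}-\frac{R^2}{6\alpha^2}\right)\right].
\end{align}
Here $\Gamma$ is the connection of $\gamma$, and a total derivative has been removed. A stationary point of $I_g+\Sigma$ solves the full field equations in the sense of distributions, since the $ti$ components hold by time reversal.

We will need the special case $\gamma_{ij}=e^{2\chi}\delta_{ij}$. Put $\phi=\omega+2v$ and $\chi=2\omega+v$, so that $ds^2=e^{2\omega-2v}(-e^{6v}dt^2+d\mathbf{x}^2)$. Then
\begin{gather*}
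R=-6e^{2v-2\omega}\mathcal R,\qquad \mathcal R=\Delta\omega+(\nabla\omega)^2+\nabla\omega\cdot\nabla v+(\nabla v)^2,\\
\sqrt{-g}\,C_{\mu\nu\rho\sigma}C^{\mu\nu\rho\sigma}=18e^{3v}\mathcal E_{ij}\mathcal E_{ij},
\end{gather*}
where $\mathcal E_{ij}$ is the trace-free part of $\partial_i\partial_jv+3\partial_iv\,\partial_jv$. Hence
\begin{equation}\label{iso}
I_g=\frac{3}{8\pi G}\int d^3x\left\{e^{2\omega+v}\left[(\nabla v)^2-(\nabla\omega)^2\right]-\frac{e^{3v}}{\alpha^2}\mathcal R^2+\frac{3e^{3v}}{2\beta^2}\mathcal E_{ij}\mathcal E_{ij}\right\}.
\end{equation}

From now on we measure lengths in units of $1/\mu$ and masses in units of $1/G\mu$, so that $G=\mu=1$. Constants depend only on $\alpha/\beta$, and $\varepsilon$ may be decreased finitely many times. We fix the gauge by setting
\begin{equation}\label{gf}
I=I_g+\frac{1}{32\pi}(Z,Z)_\gamma,\qquad Z^i=\Delta_\gamma x^i,\qquad
(Z,Z)_\gamma=\int d^3x\sqrt\gamma\left(Z^iZ^i+\gamma^{jk}\partial_jZ^i\partial_kZ^i\right),
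\end{equation}
where the $Z^i$ are treated as three scalars.

To find the propagator, decompose $k_{ij}=k^{TT}_{ij}+2\chi\delta_{ij}+\partial_i\xi_j+\partial_j\xi_i$. At linear order $Z=\nabla\chi-\Delta\xi$. The quadratic part of $I_g$ does not depend on $\xi$, and its scalar sector follows from (\ref{iso}). With $L_c=-\Delta+\Delta^2/c^2$, the quadratic part of $I$ is
\begin{equation}\label{quad}
\frac12\jb{h,Kh}=\int d^3x\left[\frac{3}{8\pi}\left(vL_\beta v-\omega L_\alpha\omega\right)+\frac{1}{64\pi}k^{TT}_{ij}L_\beta k^{TT}_{ij}+\frac{1}{32\pi}Z^i(1-\Delta)Z^i\right].
\end{equation}
At momentum $q\neq0$, the map $h\mapsto(\omega,v,k^{TT},Z/|q|)$ is invertible, smooth in $q$ and homogeneous of degree zero. Therefore the propagator and its position-space kernel $D$ satisfy
\begin{equation}\label{prop}
|\partial_q^jK^{-1}(q)|\leq\frac{C_j}{|q|^{2+j}(1+q^2)},\qquad |\partial^jD(x)|\leq \frac{C_j}{|x|^{1+j}}.
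\end{equation}
The second bound follows from the first by the usual dyadic decomposition in $q$. Since $L_\alpha P=L_\beta Q=4\pi\delta$, the $\phi\phi$ component of $D$ is $-U_1$, whatever the coefficients of the two gauge-fixing terms.

\section{Two-Fermion Potential Due to Gravity}

\subsection{Summing the Tree Diagrams}

Let $X$ be the completion of the smooth compactly supported fields in the norm $\|h\|^2=\|\partial h\|_2^2+\|\partial^2h\|_2^2$, and let $X^*$ be its dual. By (\ref{prop}), $K:X\to X^*$ has a bounded inverse. The indefinite signs in (\ref{quad}) play no role here. In three dimensions the Sobolev inequalities give
\begin{equation}\label{sob}
\|h\|_\infty+\|\partial h\|_4+\|\partial h\|_6\leq C\|h\|,\qquad |h(x)-h(y)|\leq C|x-y|^{1/2}\|h\|.
\end{equation}

Split $I=I_2+I_4$ according to the number of derivatives. The integrands are finite sums of terms
\begin{equation}\label{terms}
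I_2:\ \ \mathcal A(h)\,\partial h\,\partial h;\qquad\quad
I_4:\ \ \mathcal A(h)\,\partial^2h\,\partial^2h,\quad \mathcal A(h)\,\partial^2h\,\partial h\,\partial h,\quad \mathcal A(h)(\partial h)^4,
\end{equation}
with coefficients $\mathcal A$ analytic near $h=0$. By (\ref{sob}) and H\"older's inequality, $I_2$ and $I_4$ are bounded holomorphic functions on a ball in the complexification of $X$. So is $\Sigma$, with the bound $C\eta$, where $\eta=|m_1|+|m_2|+|f|$. This bound does not depend on $r$. The key point is that a field of finite four-derivative action is continuous, so a point source is a bounded perturbation.

To control derivatives in $r$, we introduce $I_\lambda=\lambda I_2+\lambda^{-1}I_4$, with $\lambda$ in a small fixed complex disc around 1. Its Hessian $K_\lambda$ at $h=0$ also obeys (\ref{prop}). The stationarity condition for $I_\lambda+\Sigma$ is
\begin{equation}\label{fix}
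h=-K_\lambda^{-1}\left[\Sigma'(h)+I_\lambda'(h)-K_\lambda h\right].
\end{equation}
On a ball of radius $b$, the right side has norm at most $C(\eta+b^2)$ and Lipschitz constant at most $C(\eta+b)$. For a small fixed $b$ and small $\eta$ it is thus a contraction, uniformly in $r\geq0$. Iterating it generates the tree diagrams.

The fixed point is unique in the ball and obeys $\|h\|\leq C\eta$. It is holomorphic in $(\lambda,m_1,m_2,f)$, it is real for real parameters, and it has the symmetries of the source. The Hessian at this point is close to $K_\lambda$ and hence invertible.

Let $W(r,f)$ be the stationary value at $\lambda=1$, with the masses understood. The substitution $h(x)\to h(x/\lambda)$ shows that for real $\lambda$ the stationary value is $W(\lambda r,f)$. Thus $W(\lambda r,f)$ extends holomorphically to a domain of $(\lambda,m_1,m_2,f)$ that is independent of $r$. On this domain
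\begin{equation}\label{W}
W(\lambda r,f)=m_1+m_2-f+O(\eta^2)
\end{equation}
uniformly in $r$. Cauchy's estimates then bound its derivatives uniformly as well.

\subsection{The Strut and the Gauge Condition}

The fixed point solves the true field equations if $Z=0$, because the gauge-fixing term is quadratic in $Z$. We now show that a single condition on $F$ ensures this.

Let $\zeta$ be a smooth, compactly supported, axisymmetric vector field with flow $\Phi_s$. Define $J_s$ by replacing $Z^i$ with $\Delta_\gamma\Phi^i_s$ in $I+\Sigma$. Take the fixed point for particles at $\Phi_s(x_1)$ and $\Phi_s(x_2)$, with the same $F$, and pull its metric back by $\Phi_s$. By covariance of $I_g+\Sigma$, the result is a stationary point of $J_s$ with the same stationary value. It tends to $h$ in $X$ as $s\to0$.

Now $J_s$ is smooth in $s$ and has an invertible Hessian. By the implicit function theorem, these stationary points form a differentiable branch. Only the explicit dependence on $s$ then contributes to the derivative of the stationary value, so
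\begin{equation}\label{ward}
\left(\frac{\partial W}{\partial r}\right)_{F}\left[\zeta^z(x_2)-\zeta^z(x_1)\right]=\frac{1}{16\pi}(Z,\Delta_\gamma\zeta)_\gamma .
\end{equation}

Suppose that $(\partial_rW)_F=0$. Then the right side vanishes for all axisymmetric $\zeta$. By averaging over rotations, it vanishes for all smooth compactly supported $\zeta$. We have $\Delta_\gamma=\gamma^{ij}\partial_i\partial_j+Z^j\partial_j$, so (\ref{sob}) gives
\[
\|(\Delta_\gamma-\Delta)\zeta\|_{H^1}\leq C\|h\|\,\|\Delta\zeta\|_{H^1}.
\]
The fields $\Delta\zeta$ are dense in $H^1$. Letting $\Delta\zeta\to Z$, we obtain $(1-C\|h\|)\|Z\|^2_{H^1}\leq0$, and so $Z=0$. Conversely, $Z=0$ implies $(\partial_rW)_F=0$ by (\ref{ward}).

Stationarity also gives $\partial_fW=-\ell/r$. To obtain a solution with prescribed $\ell$, we put $r=\lambda\ell$ and solve
\begin{equation}\label{equil}
\lambda\,\partial_\lambda W+f\,\partial_fW=0,\qquad \lambda\,\partial_fW=-1,\qquad W=W(\lambda\ell,f).
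\end{equation}
At $m_1=m_2=0$ these equations hold for $(f,\lambda)=(0,1)$. By (\ref{W}), the Jacobian in $(f,\lambda)$ there is bounded and triangular, with both diagonal entries equal to $-1$. The implicit function theorem gives a unique nearby solution, holomorphic for $|m_1|,|m_2|\leq\varepsilon$, with $\varepsilon$ independent of $\ell$. This is the exact two-body solution. It has $N=1+O(M)$ everywhere, so there is no horizon.

Equations (\ref{equil}) state that $W(r,Fr)+F\ell$ is stationary in $r$ and $F$. Its derivative with respect to $\ell$ is therefore $F$. Let $E(m)$ be the stationary value for one particle and no strut; by scaling it does not depend on $\lambda$. Put
\begin{equation}\label{V}
V=W-f\,\partial_fW-E(m_1)-E(m_2).
\end{equation}
Then $V'=F$. We show below that $V\to0$ at infinity, so (\ref{V}) agrees with (\ref{Vdef}).

\subsection{The Field of One Fermion}

For one particle, translation invariance makes the left side of (\ref{ward}) vanish. Thus $Z=0$, and we have an exact spherical solution. To find its decay, let $B_y$ be the unit ball around $y$, put $\jb{y}=1+|y|$, and define
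\[
\|h\|_Y=\sup_y\sum_{j=0}^2\jb{y}^{1+j}\|\partial^jh\|_{L^2(B_y)},\qquad
\|\sigma\|_{\tilde Y}=\sup_y\,\jb{y}^4\|\sigma\|_{H^{-2}(B_y)}.
\]

The operator $K_\lambda^{-1}$ is bounded from $\tilde Y$ to $Y$. To see this, cut $\sigma$ into pieces localized at lattice points $z$. The pieces near $y$ are controlled by the bound from $X^*$ to $X$. The others are controlled by (\ref{prop}) and
\begin{equation}\label{sum}
\sum_z\jb{y-z}^{-1-j}\jb{z}^{-4}\leq C\jb{y}^{-1-j},\qquad j=0,1,2.
\end{equation}

The nonlinear term in (\ref{fix}) maps $Y$ back to $\tilde Y$. Indeed, after the derivatives in $I_2'$ are carried out, it has the form $\tau_0+\partial\tau_1+\partial^2\tau_2$. Every term of each $\tau_j$ contains two differentiated factors or the product $h\,\partial^2h$. The norms of $\tau_0,\tau_1,\tau_2$ in $L^1(B_y)$, $L^{4/3}(B_y)$, $L^2(B_y)$ respectively are thus at most $C\|h\|_Y^2\jb{y}^{-4}$, and differences obey the corresponding bound. So (\ref{fix}) is a contraction in $Y\subset X$ too. Also for complex $m$ and $\lambda$, it follows that
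\begin{equation}\label{decay}
\|h\|_Y+\|\sigma\|_{\tilde Y}\leq C|m|,\qquad \sigma=K_\lambda h.
\end{equation}

Now let $\lambda=1$ and $m>0$. In the gauge (\ref{gf}), the two-derivative part $K_2$ of $K$ is $q^2$ times a constant matrix. The $j$th derivative of $K^{-1}-K_2^{-1}$ is $O(|q|^{-j})$. Hence $D$ is a constant matrix times $1/|x|$, up to an error whose $j$th derivative is $O(|x|^{-3-j})$. Dominated convergence in $h=D*\sigma$ and spherical symmetry give
\[
\phi\simeq-\frac{M_\infty}{|x|},\qquad k_{ij}\simeq \frac{c\,\delta_{ij}}{|x|},
\]
where the $j$th derivatives of the errors are $o(|y|^{-1-j})$ in $L^2(B_y)$, for $j\leq2$. The condition $Z=0$ forces $c=0$. So $M_\infty$ is the ADM mass.

Under the constant rescaling $\phi\to\phi+s$, $\gamma\to e^{2s}\gamma$, the integrand of $I_g$ and the source are both multiplied by $e^s$. Apply the field equation to the variation $\delta\phi=\theta$, $\delta\gamma=2\theta\gamma$, where $\theta$ is a cutoff equal to 1 near the origin, and dilate $\theta$ to infinity. The terms without derivatives of $\theta$ tend to $E(m)$. Of the others, only $\frac{1}{4\pi}\int\nabla\phi\cdot\nabla\theta\to-M_\infty$ survives. Therefore
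\begin{equation}\label{adm}
M_\infty=E(m).
\end{equation}

The trace equation $(\Box-\alpha^2)R=8\pi\alpha^2T^\mu{}_\mu$ has a delta function source, so $R$ is unbounded at the origin. Yet $N(0)$ is finite and nonzero. The solution thus lies outside the three families of \cite{LPPS}.

\subsection{Newtonian Limit}

Take $f=0$ and $r\geq1$, and allow complex masses and $\lambda$. Let $h_1,h_2$ be the one-particle fields centered at $x_1,x_2$. Put $w_a=\jb{y-x_a}^{-1}$ and $J=I_\lambda+\Sigma$. In an estimate on $B_y$, an undifferentiated factor $h_a$ contributes $w_a$ and a differentiated one contributes at most $w_a^2$, by (\ref{decay}). Every monomial in (\ref{terms}) has at least two differentiated factors. We use the lattice sums
\begin{equation}\label{sums}
\sum_y\left(w_1^2w_2^2+w_1^4w_2+w_1w_2^4\right)\leq\frac Cr,\qquad
\sum_y\left(w_1^4w_2^2+w_1^2w_2^4\right)\leq\frac{C}{r^2}.
\end{equation}

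Consider $\jb{J'(h_1+h_2),u}$ for $u\in X$. The one-particle equations leave only monomials that contain both $h_1$ and $h_2$. If $u$ is undifferentiated, the first sum in (\ref{sums}) applies. If $u$ is differentiated, the local bound is $(w_1^2w_2+w_1w_2^2)\|\partial u\|_{H^1(B_y)}$, and we use the Cauchy-Schwarz inequality and the second sum. The source terms are $O(1/r)$, because $h_2(x_1)$ and $h_1(x_2)$ are. So $J'(h_1+h_2)=O(1/r)$ in $X^*$. The contraction estimate and stationarity then give
\[
\|h-h_1-h_2\|=O(1/r),\qquad W=J(h_1+h_2)+O(r^{-2}).
\]

Expanding the sources and using the one-particle equations again, we find
\[
W-E(m_1)-E(m_2)=I_\lambda(h_1+h_2)-I_\lambda(h_1)-I_\lambda(h_2)-\jb{I_\lambda'(h_1),h_2}-\jb{I_\lambda'(h_2),h_1}+O(r^{-2}).
\]
On the right, the bilinear term survives with coefficient $-1$. Every other surviving monomial is at least quadratic in each of $h_1$ and $h_2$, so it is bounded by the second sum in (\ref{sums}). With $\sigma_1=K_\lambda h_1$, we obtain
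\begin{equation}\label{Wfar}
W(\lambda r,0)-E(m_1)-E(m_2)=-\jb{\sigma_1,h_2}+O(r^{-2})=O(1/r).
\end{equation}

Now restore the strut. By (\ref{Wfar}) and Cauchy's estimate, $\partial_\lambda W(\lambda\ell,0)=O(1/\ell)$. By (\ref{W}), the first equation in (\ref{equil}) reads $\lambda\,\partial_\lambda W(\lambda\ell,0)=f[1+O(\eta)]$. Hence $f=O(1/\ell)$, and (\ref{V}) becomes
\begin{equation}\label{Vfar}
V=W(\lambda\ell,0)-E(m_1)-E(m_2)+O(\ell^{-2}).
\end{equation}
For $\ell\leq1$, $V$ is bounded by (\ref{W}). Altogether, $|V|\leq C/(1+\ell)$ for all $\ell>0$ and all complex masses with $|m_1|,|m_2|\leq\varepsilon$.

If either mass vanishes, then $f=0$ solves the first equation in (\ref{equil}) and $V=0$. Therefore
\[
V=\sum_{i,j\geq1}c_{ij}(\ell)\,m_1^im_2^j,\qquad |c_{ij}(\ell)|\leq\frac{C\,\varepsilon^{-i-j}}{1+\ell}.
\]
The terms with $i+j=n+1$ form $V_n$, and $\sum_{i+j=n+1}m_1^im_2^j\leq m_1m_2M^{n-1}$. This proves (\ref{main}).

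It remains to find the limit for real masses. By the asymptotics leading to (\ref{adm}), the integral of $\sigma_1$ has $\phi$ component $-E(m_1)$. Near $x_1$, the field $rh_2$ tends to $(\phi,k)=(-E(m_2),0)$. Dominated convergence gives $r\jb{\sigma_1,h_2}\to E(m_1)E(m_2)$. Also $\ell/r\to1$. Indeed, $\ell/r-1$ is the average of $\sqrt{\gamma_{zz}}-1\in X$ along the strut, and the squared $X^*$ norm of this average is
\[
\int_0^1\!\!\int_0^1\frac{1-e^{-r|s-s'|}}{4\pi r|s-s'|}\,ds\,ds'\longrightarrow0.
\]
Equations (\ref{Wfar}) and (\ref{Vfar}) now give (\ref{far}).

\subsection{Contact Limit}

Take $f=0$ and $r\to0$. Let $h_M$ be the field of one particle of mass $M$ at the origin, with lapse $N$. Let $H$ be the Hessian of $I_\lambda+\Sigma$ for this one-particle problem. The two-particle functional differs from the one-particle one by $m_2[e^{\phi(x_2)}-e^{\phi(0)}]$, which is $O(r^{1/2})$ on a ball in $X$ by (\ref{sob}). Second-order perturbation theory gives
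\[
W(\lambda r,0)-E(M)=m_2\left[N(x_2)-N(0)\right]-\frac{m_2^2}{2}\jb{s_r,H^{-1}s_r}+O(r^{3/2}),
\]
where $s_r=N(x_2)\delta_{x_2}-N(0)\delta_0$ acts on $\phi$. At fixed $M$, none of $N$, $H$ and $s_r$ depends on $m_2$. For $m_2=M$ the left side vanishes by translation invariance. This determines $N(x_2)-N(0)$, and we obtain
\begin{equation}\label{Wnear}
W(\lambda r,0)-E(M)=\frac{m_1m_2}{2}\jb{s_r,H^{-1}s_r}+O(r^{3/2})=O(r),
\end{equation}
uniformly in complex $\lambda$.

We evaluate the leading term at $\lambda=1$. Smooth fields are dense in $X$, so (\ref{sob}) improves to $N(x_2)-N(0)=o(r^{1/2})$. Thus $s_r=N(0)d_r+o(r^{1/2})$, with $d_r=\delta_{x_2}-\delta_0$. Let $H_0$ be the constant-coefficient Hessian of $I$ about the constant field $h_M(0)$. Its inverse obeys (\ref{prop}). Put $u_r=r^{-1/2}H_0^{-1}d_r$, so that
\[
|\hat u_r(q)|\leq \frac{C\min(1,r|q|)}{r^{1/2}q^2(1+q^2)}.
\]
It follows that $u_r$ is bounded in $X$, while $\|u_r\|_\infty$ and $\|\partial u_r\|_2$ tend to zero. So does $\|\partial u_r\|_4$, by interpolation. By (\ref{prop}), $\partial^2u_r\to0$ in $L^2$ outside any ball around the origin.

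Consequently, only terms containing $\partial^2u_r$, integrated over an arbitrarily small ball, can survive in $\jb{(H-H_0)u_r,u}$. In these terms $\partial^2u_r$ multiplies
\[
[\mathcal A(h_M)-\mathcal A(h_M(0))]\,\partial^2u,\qquad \mathcal A\,\partial h_M\,\partial u,\qquad \mathcal A\,\partial^2h_M\,u,\qquad\text{or}\qquad \mathcal A\,(\partial h_M)^2u.
\]
The $L^2$ norm of each of these tends to zero as the ball shrinks, uniformly for $\|u\|\leq1$. Hence $(H-H_0)u_r\to0$ in $X^*$. We may therefore replace $H$ by $H_0$ in (\ref{Wnear}), at a cost $o(r)$.

By spherical symmetry, $\gamma_{ij}(0)=\nu^2\delta_{ij}$ for some $\nu>0$. The constant background is flat space with rescaled coordinates. The $\phi\phi$ component of $H_0^{-1}$ is therefore $-U_1(\nu|x|/N(0))/N(0)$, and
\[
W(r,0)-E(M)=m_1m_2U_1'(0)\,\nu r+o(r),\qquad U_1'(0)=\frac{4\beta^2-\alpha^2}{6}.
\]
By the uniform bound in (\ref{Wnear}), Vitali's theorem in $\lambda$ allows us to apply $r\partial_r$ to this relation.

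Finally, restore $f$. As $r\to0$, the source (\ref{source}) converges uniformly on a ball in $X$ to a source at the origin, whose stationary value does not depend on $\lambda$. So $\partial_\lambda\partial_fW\to0$, and the first equation in (\ref{equil}) becomes
\[
m_1m_2U_1'(0)\,\nu r+o(r)=f\left[\ell/r+o(1)\right].
\]
This gives $f=O(r)$, hence $h\to h_M$ and $\ell/r\to\nu$. The factor $\nu$ contains all the nonlinear corrections, and it cancels: $F=f/r\to m_1m_2U_1'(0)$. Together with (\ref{V}), this proves (\ref{near}).

\subsection{The Potential at Order $G^2$}

By exchange symmetry, $V_2=m_1m_2M\,U_2(\ell)$ for some function $U_2$. By stationarity, $\partial V/\partial m_2=N(\ell)-1$ at $m_2=0$, where $N(\ell)$ is the lapse of particle 1 at distance $\ell$ in the metric $\gamma$. So it suffices to find the one-particle field to second order. We do this in isotropic coordinates, and $r$ now denotes the isotropic radius. The calculation overlaps with that of \cite{ZhuLi}, but here the terms supported on the source are kept.

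After integration by parts, the cubic part of the integral in (\ref{iso}) is
\begin{multline}\label{cubic}
\mathcal C=\int d^3x\,\Big\{(2\omega+v)\left[(\nabla v)^2-(\nabla\omega)^2\right]
+\frac{1}{\beta^2}\Big[3v(\Delta v)^2-\frac34\Delta v\,(\nabla v)^2\Big]\\
-\frac{1}{\alpha^2}\Big[3v(\Delta\omega)^2+2\Delta\omega\left((\nabla\omega)^2+\nabla\omega\cdot\nabla v+(\nabla v)^2\right)\Big]\Big\}.
\end{multline}
On a product of two functions, let $\Delta_1$ and $\Delta_2$ act on the first and second factor, and let $\Delta$ act on the whole. Then $\nabla a\cdot\nabla b=\frac12(\Delta-\Delta_1-\Delta_2)ab$, and
\[
\frac{\delta\mathcal C}{\delta\omega}=A_1\omega\omega+A_2\omega v+A_3vv,\qquad
\frac{\delta\mathcal C}{\delta v}=B_1\omega\omega+B_2\omega v+B_3vv.
\]
With $\Lambda=\Delta^2-2\Delta(\Delta_1+\Delta_2)+(\Delta_1-\Delta_2)^2$, the vertices are
\begin{align*}
A_1&=\Delta+\Delta_1+\Delta_2-\Lambda/\alpha^2,\\
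A_2&=\Delta+\Delta_1-\Delta_2-\left[\Delta^2+\Delta_1^2+4\Delta\Delta_1-\Delta_2(\Delta+\Delta_1)\right]/\alpha^2,\\
A_3&=(\Delta-\Delta_1-\Delta_2)(1-\Delta/\alpha^2),\\
2B_1&=\Delta_1+\Delta_2-\Delta-\left[\Delta_1^2+\Delta_2^2+4\Delta_1\Delta_2-\Delta(\Delta_1+\Delta_2)\right]/\alpha^2,\\
B_2&=-2(\Delta+\Delta_2-\Delta_1)(1-\Delta_1/\alpha^2),\\
B_3&=-\tfrac12(\Delta+\Delta_1+\Delta_2)+\left[3(\Delta_1\Delta_2+\Delta\Delta_1+\Delta\Delta_2)-\tfrac38\Lambda\right]/\beta^2.
\end{align*}
Write $\omega=\sum_n(m/3)^n\omega_n$, and likewise for $v$. Varying (\ref{iso}) with the source $me^{\omega(0)+2v(0)}$ gives $\omega_1=P$, $v_1=-2Q$ and
\begin{align}
\omega_2&=(\alpha-4\beta)P+\tfrac12L_\alpha^{-1}\left(A_1PP-2A_2PQ+4A_3QQ\right),\nonumber\\
v_2&=-2(\alpha-4\beta)Q-\tfrac12L_\beta^{-1}\left(B_1PP-2B_2PQ+4B_3QQ\right).\label{second}
\end{align}

For a quadratic polynomial $p(\Delta)$ whose $\Delta^2$ coefficient is $p_2$, partial fractions give
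\[
L_c^{-1}p(\Delta)=c^2p_2+(-\Delta)^{-1}p(0)-(c^2-\Delta)^{-1}p(c^2).
\]
We also have $\Delta P=-\alpha^2e^{-\alpha r}/r$ and $\Delta^2P=\alpha^2\Delta P+4\pi\alpha^2\delta$, and similarly for $Q$. Everything then reduces to the exponential integrals
\begin{equation}\label{T}
T_c(s)=(c^2-\Delta)^{-1}\frac{e^{-sr}}{r^2}=\int_s^\infty\frac{e^{-cr}-e^{-tr}}{(t^2-c^2)\,r}\,dt,
\end{equation}
whose argument $r$ we suppress. The six terms are
\begin{align*}
L_\alpha^{-1}A_1PP&=-P^2-2\alpha P+\alpha^2\left[2T_0(2\alpha)+4T_\alpha(\alpha)-6T_\alpha(2\alpha)\right],\\
L_\alpha^{-1}A_2PQ&=-PQ-\beta P+\beta^2T_0(\beta)-4\alpha^2T_\alpha(\alpha)+(4\alpha^2-\beta^2)T_\alpha(\alpha+\beta),\\
L_\alpha^{-1}A_3QQ&=-Q^2+2\beta^2\left[T_0(\beta)-T_0(2\beta)\right],\\
L_\beta^{-1}B_1PP&=-\alpha Q-2\alpha^2T_0(2\alpha)+\tfrac12\beta^2T_\beta(0)+\left(2\alpha^2-\tfrac12\beta^2\right)T_\beta(2\alpha),\\
L_\beta^{-1}B_2PQ&=-2\beta Q+2\beta^2\left[T_0(\beta)+T_\beta(0)-2T_\beta(\beta)\right],\\
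L_\beta^{-1}B_3QQ&=-\tfrac38Q^2-\tfrac34\beta Q+\beta^2\left[\tfrac74T_0(\beta)+2T_0(2\beta)+\tfrac78T_\beta(0)+4T_\beta(\beta)-\tfrac{69}{8}T_\beta(2\beta)\right].
\end{align*}
Inserting them in (\ref{second}), we find
\begin{align}
\omega_2={}&-3\beta P-\tfrac12P^2+PQ-2Q^2+\alpha^2T_0(2\alpha)+3\beta^2T_0(\beta)-4\beta^2T_0(2\beta)\nonumber\\
&+6\alpha^2T_\alpha(\alpha)-3\alpha^2T_\alpha(2\alpha)+(\beta^2-4\alpha^2)T_\alpha(\alpha+\beta),\label{om2}\\
v_2={}&\tfrac32(5\beta-\alpha)Q+\tfrac34Q^2+\alpha^2T_0(2\alpha)-\tfrac32\beta^2T_0(\beta)-4\beta^2T_0(2\beta)\nonumber\\
&+\left(\tfrac14\beta^2-\alpha^2\right)T_\beta(2\alpha)-12\beta^2T_\beta(\beta)+\tfrac{69}{4}\beta^2T_\beta(2\beta).\label{v2}
\end{align}
Near the origin,
\begin{equation}\label{Tsmall}
T_c(s)=-\ln[(s+c)r]+c_0+\tfrac12sr+O(r^2\ln r),
\end{equation}
where $c_0$ depends on neither $s$ nor $c$. In each of (\ref{om2}) and (\ref{v2}) the coefficients of the $T$'s add up to zero, so both functions are bounded. At infinity, $r\omega_2\to(\alpha-4\beta)/2$ and $rv_2\to4\beta-\alpha$.

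We must still confirm that these are the Taylor coefficients of the exact solution, which was constructed in harmonic coordinates. There $\gamma=\gamma_\parallel d\bar r^2+\gamma_\perp\bar r^2d\Omega^2$, and the isotropic radius is given by
\[
\ln\frac{r}{\bar r}=-\int_{\bar r}^\infty\left(\sqrt{\gamma_\parallel/\gamma_\perp}-1\right)\frac{d\bar r'}{\bar r'}.
\]
By (\ref{sob}) and (\ref{decay}), the bracket is $O(|m|\min(\bar r^{1/2},\bar r^{-1}))$. Holomorphy in $\lambda$ extends this bound, and those on $h$, to all derivatives $(\bar r\partial_{\bar r})^j$. The exact coefficients $\omega_n$ and $v_n$ are therefore bounded, and for $r>0$ they solve the equations of (\ref{iso}).

Their tails follow, by Vitali's theorem in $m$, from $r\omega\to E/3$ and $rv\to-2E/3$. Since $E'(m)=N(0)$, we have $E=m+\frac16(\alpha-4\beta)m^2+O(m^3)$. These tails agree with the ones found above. At each of the first two orders, the difference from our formulas is thus a combination of $1$, $1/r$ and $e^{\pm cr}/r$, with $c=\alpha$ or $\beta$. It is bounded at the origin and is $o(1/r)$ at infinity, so it vanishes.

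Finally, $N=e^{\omega+2v}$ and $\ell=\int_0^re^{2\omega+v}dr'=r+\frac{2m}{3}\int_0^r(P-Q)\,dr'+O(m^2)$. Expressing $N$ through $\ell$, we recover $U_1$ at first order. At second order we obtain
\begin{align}
9U_2(\ell)={}&-3\beta P+3(5\beta-\alpha)Q-3PQ+\tfrac{15}{2}Q^2-2(P'-4Q')\int_0^\ell(P-Q)\,dr\nonumber\\
&+3\alpha^2\left[T_0(2\alpha)+2T_\alpha(\alpha)-T_\alpha(2\alpha)\right]
+(\beta^2-4\alpha^2)\left[T_\alpha(\alpha+\beta)+\tfrac12T_\beta(2\alpha)\right]\nonumber\\
&-\beta^2\left[12T_0(2\beta)+24T_\beta(\beta)-\tfrac{69}{2}T_\beta(2\beta)\right],\label{U2}
\end{align}
with all functions outside the integral evaluated at $\ell$. Its two limits are as follows.
\begin{itemize}
\item \textbf{Long distance.} Up to exponentially small terms,
\[
U_2=\frac{4\beta-\alpha}{6\ell}+\frac{1}{\ell^2}\left(\frac12+\frac23\ln\frac\beta\alpha\right).
\]
The first term replaces $m_1m_2$ by $E(m_1)E(m_2)$, as (\ref{far}) requires. The coefficient $\frac12$ is the static post-Newtonian term of Einstein gravity. The logarithm comes from a constant offset between $\ell$ and $r$.
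\item \textbf{Short distance.} Equation (\ref{Tsmall}) gives
\[
U_2(0)=\tfrac52\beta^2-\alpha\beta-\alpha^2\ln2\alpha+\tfrac13\alpha^2\ln3\alpha+4\beta^2\ln2\beta-\tfrac{23}{6}\beta^2\ln3\beta+\tfrac16(4\alpha^2-\beta^2)\ln(2\alpha+\beta).
\]
It also gives $\omega_2'(0)=-\frac12\alpha^2(\alpha+2\beta)$ and $v_2'(0)=\beta^2(\alpha+2\beta)$. Hence
\[
9U_2'(0)=\tfrac12(4\beta^2-\alpha^2)\left[(\alpha+2\beta)+(\alpha-4\beta)-2(\alpha-\beta)\right]=0,
\]
which confirms the contact force in (\ref{near}) independently at this order.
\end{itemize}

\section{Point-Like Limit of a Star}

The point source is also a limit of ordinary matter. Consider an incompressible star of density $\rho$ and coordinate radius $R_0$, and replace (\ref{source}) by
\begin{equation}
\Sigma_*[h]=\rho\int_{|x|<R_0}(N-n)\,N^{-3}\sqrt\gamma\,d^3x,
\end{equation}
where $n\in[0,2]$ is a constant. Varying the lapse and the spatial metric shows that this describes a perfect fluid with energy density $\rho$ and pressure $p=\rho(n/N-1)$.

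Put $m=4\pi\rho R_0^3/3$. On a ball in $X$, the functional $\Sigma_*$ is holomorphic and bounded by $Cm$, uniformly in $R_0$. For $m<\varepsilon$, equation (\ref{fix}) therefore gives a spherical field with $\|h\|+\|\partial_nh\|\leq Cm$. The surface condition $p(R_0)=0$ reads $n=N(R_0)$. Its right side is a contraction in $n$, so it has a unique solution.

Now repeat the derivation of (\ref{ward}) with spherically symmetric $\zeta$. The left side is proportional to $\partial W/\partial R_0$ at fixed $\rho$ and $n$. This is a surface integral of $N-n$, and it vanishes. So $Z=0$, and the star solves the full field equations.

In physical units, we have shown that if $Gm\mu<\varepsilon$, there is an exact horizonless star of every radius $R_0>0$, with
\begin{equation}
|N-1|+|p|/\rho\leq C\,Gm\mu.
\end{equation}
In particular, the dominant energy condition holds. The areal radius is $R_0[1+O(Gm\mu)]$. For $\mu R_0\leq1$ the estimate (\ref{decay}) applies unchanged, and it shows that the ADM mass is $m[1+O(Gm\mu)]$. The compactness thus diverges as $R_0\to0$, so no bound of Buchdahl's type \cite{Buchdahl} holds. Such stars were found in the linear approximation, and numerically, in \cite{SV}. The argument above proves their existence in the nonlinear theory, uniformly in the radius.

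As $R_0\to0$ at fixed $m$, the functional $\Sigma_*$ converges by (\ref{sob}) to $m(N-n)N^{-3}\sqrt\gamma$ evaluated at the origin. At $n=N(0)$, its first variation is that of a point particle of mass $m\,(N^{-3}\sqrt\gamma)(0)$. The stellar metric therefore converges in $X$, and hence uniformly, to the one-particle solution of section III. The bare mass is the limit of $\rho$ times the proper volume.

\section{Conclusion}

We have extended the one-graviton potential of \cite{Stelle78,GAS} to all orders in $G$. For $GM\mu<\varepsilon$, it is the first term of a convergent series that describes an exact solution at every separation. The next term is (\ref{U2}), and (\ref{main}) bounds all the others. Self-interaction changes the masses that appear in Newton's law, but it leaves the force at contact unchanged. Throughout this mass range, the force at contact is attractive for $\alpha<2\beta$ and repulsive for $\alpha>2\beta$.

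These results concern the classical, static, spin-independent interaction. For actual fermions this is the leading term when the Compton wavelengths are small compared with $\ell$ and $1/\mu$, and loop effects are negligible. We have not computed a numerical value for $\varepsilon$, and we make no claim about dynamical stability in the presence of the ghost. Astronomical white dwarfs have $GM\mu\gg1$ and lie outside our range. The nonlocal model that was also studied in \cite{GAS} is not covered, since its potential already diverges at contact at order $G$.

\end{document}
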